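\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{intro}{Theorem}
\newtheorem*{cbc}{Commuting Billiard Conjecture}
\newtheorem*{tabproblem}{Tabachnikov's Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\bQ}{\boldsymbol Q}

\begin{document}

\title{On Tabachnikov's problem for commuting projective billiards}
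\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Tabachnikov asked for a classification of commuting nested pairs of projective billiards in $\R^n$, $n\geq 2$. We give it in every dimension, for smooth mirrors of positive curvature. Two such billiards commute if and only if both mirrors are ellipsoids and each transversal line passes through the pole of the tangent hyperplane with respect to the other mirror. It is enough to assume commutation near the lines tangent to the inner mirror.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1994, S.~Tabachnikov \cite{T1} proved that two ovals whose outer billiard maps commute are concentric, homothetic ellipses. For ordinary billiards, which commute whenever the mirrors are confocal ellipsoids, he predicted the analogous converse (see also \cite[\S1]{T3}):

\begin{cbc}[cf. Theorems~\ref{thm:G1} and~\ref{thm:G2}]
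If the billiard maps of two nested convex bodies in $\R^n$ commute, then the bodies are confocal ellipsoids.
\end{cbc}

\noindent A.~Glutsyuk confirmed it in 2017 for $n=2$ \cite{G1}, and in 2020 for $n\geq 3$ \cite{G2}.

Ordinary billiards are, and planar outer billiards are dual to, special cases of the \emph{projective billiards} introduced by Tabachnikov in 1997 \cite{T2}. In a projective billiard, the normals to the mirror are replaced by an arbitrary field of transversal lines, so that the law of reflection is itself an unknown. Glutsyuk's second paper closes with the following question \cite[\S5, Problem~2]{G2}:

\begin{tabproblem}
Classify commuting nested pairs of projective billiards in $\R^n$, $n\geq 2$.
\end{tabproblem}

We solve this problem in all dimensions. Throughout, mirrors and line fields are of class $C^\infty$, and mirrors are strictly convex in the sense of \cite{G2}, that is, positively curved.

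\begin{intro}[cf. Theorem~\ref{thm:main}]
Two nested projective billiards in $\R^n$, $n\geq 2$, commute if and only if both mirrors are ellipsoids and the transversal line at every point of either mirror passes through the pole of the tangent hyperplane with respect to the other mirror. The same conclusion holds if they commute only near the lines tangent to the inner mirror.
\end{intro}

\noindent Thus commutation forces the existence of a metric:

\begin{intro}[cf. Theorem~\ref{thm:metric}]
Every commuting nested pair of projective billiards is projectively equivalent to a pair of ordinary billiards in confocal ellipsoids on the round sphere.
\end{intro}

\noindent The classification also identifies all the partners of a given billiard:

\begin{intro}[cf. Theorem~\ref{thm:pencil}]
The projective billiards that form a commuting nested pair with a given one have their mirrors in a single dual pencil of quadrics, and they all commute with each other.
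\end{intro}

The method comes from the work of M.A.~Alfonseca and B.~Zawalski on Bezdek's conjecture \cite{AZ}. They project from a point onto a distinguished hyperplane, which turns a symmetry assumption into a statement about midpoints of chords of nested bodies. In the plane, they differentiate this statement until the midcurves turn out to be straight. Now, if we project from a point of a mirror onto a hyperplane parallel to the tangent one, then the law of reflection says exactly that the transversal line is the midpoint of the incoming and the outgoing line. We therefore look at each mirror from the points of the other. Seen from the outer mirror, the inner body is centrally symmetric, and this eventually makes it an ellipsoid. Seen from the inner mirror, the polar of the outer body then has flat midsurfaces, so it is an ellipsoid as well. As in \cite{AZ}, the planar case is the delicate one, because the central symmetry of a segment carries no information.

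Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:hist} reviews earlier work together with the results we quote. In Section~\ref{sec:mid}, we translate reflections into midpoints, outline the argument and state the theorems. Section~\ref{sec:metric} derives the metric form of the classification. The remaining proofs occupy Section~\ref{sec:proofs}, and Section~\ref{sec:notes} contains some final comments.

\section{Definitions and basic concepts}\label{sec:def}

An \emph{oval} in $\R^n$, $n\geq 2$, is a convex body whose boundary is of class $C^\infty$ and has positive definite second fundamental form. We write $\mathbb B^n$ for the unit ball, $\mathbb S^{n-1}$ for its boundary, and $K^\circ$ for the polar body of $K$. We regard $\R^n$ as an affine chart of the projective space, so poles of hyperplanes may lie at infinity.

\subsection{Projective billiards}

\begin{definition}[{\cite{T2}}]
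A \emph{projective billiard} $(K,N)$ is an oval $K$ together with a smooth field of lines $N(x)\ni x$, $x\in\partial K$, transversal to the \emph{mirror} $\partial K$. The \emph{reflection at $x$} is the affine involution that fixes the tangent hyperplane at $x$ pointwise and reverses $N(x)$.
\end{definition}

The \emph{billiard map} $\sigma$ acts on all oriented lines, with the same convention as in \cite[\S1.1]{G2}. If $\ell$ meets $\Int K$, then $\sigma\ell$ is the image of $\ell$ under the reflection at the point where $\ell$ exits $K$. The line $\sigma\ell$ enters $K$ at that point. If $\ell$ misses $\Int K$, then $\sigma\ell=\ell$. Thus $\sigma$ is a homeomorphism, it restricts to a diffeomorphism of the set of lines meeting $\Int K$, and its fixed points are precisely the lines missing $\Int K$.

A \emph{nested pair} consists of projective billiards $(K_1,N_1)$ and $(K_2,N_2)$ with $K_1\subset\Int K_2$. Their maps are denoted by $\sigma_1,\sigma_2$, and the pair \emph{commutes at $\ell$} if $\sigma_1\sigma_2\ell=\sigma_2\sigma_1\ell$.

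\subsection{Polar pairs}\label{sec:polar}

\begin{definition}
A nested pair is \emph{polar} if $K_1,K_2$ are ellipsoids and, for $\{i,j\}=\{1,2\}$ and every $x\in\partial K_i$, the line $N_i(x)$ passes through the pole, with respect to $\partial K_j$, of the hyperplane tangent to $K_i$ at $x$.
\end{definition}

\noindent A hyperplane contains its own pole only if it is tangent to the quadric, and nested ellipsoids have no common tangent hyperplane. Hence any two nested ellipsoids carry exactly one polar pair.

In homogeneous coordinates, a hyperplane is a covector $\alpha\in\R^{n+1}$. An ellipsoid is described by its \emph{dual form} $q(\alpha)=\alpha^\top\bQ\alpha$, which vanishes on the tangent hyperplanes and is positive exactly on those meeting the interior. The pole of $\alpha$ is $\bQ\alpha$. In a polar pair, the transversal line at the point of contact of a tangent hyperplane $\alpha$ is therefore spanned by $\bQ_1\alpha$ and $\bQ_2\alpha$, on either mirror. The \emph{dual pencil} of $K_1,K_2$ consists of the quadrics whose dual forms are linear combinations of $q_1,q_2$.

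\section{Historical background and known results}\label{sec:hist}

\subsection{Commuting billiards}

The commutation of confocal billiards is classical. Its projective form is the double reflection theorem of S.-J.~Chang, B.~Crespi and K.-J.~Shi (1993) \cite{CCS}; for billiards in confocal quadrics of spherical and hyperbolic spaces, see A.P.~Veselov (1990) \cite{V}. Apart from Tabachnikov's theorem on outer billiards \cite{T1}, the closest converse results are the following two, due to A.~Glutsyuk.

\begin{theorem}[{\cite[Theorem~5.21]{G1}}]\label{thm:G1}
If the Euclidean billiard maps of two nested, convex, piecewise $C^4$ curves commute, then the curves are confocal ellipses.
\end{theorem}

\begin{theorem}[{\cite{G2}}]\label{thm:G2}
If the billiard maps of two nested, closed, strictly convex $C^2$ hypersurfaces in a simply connected space form of dimension $n\geq 3$ commute, then the hypersurfaces are confocal quadrics.
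\end{theorem}

\noindent The first rests on a classification of $4$-reflective complex analytic billiards, and the second on the rigidity of caustics. In both, the law of reflection is prescribed by a metric. For a general projective billiard, neither a length functional nor an invariant symplectic form is available.

\subsection{Caustics}

An inner body is a \emph{caustic} if its tangent lines are reflected to its tangent lines. M.~Berger (1995) \cite{Be} proved that for $n\geq 3$ only quadrics have Euclidean caustics, and P.M.~Gruber (1995) \cite{Gr} treated convex bodies without smoothness assumptions. Glutsyuk \cite{G2} carried Berger's theorem over to space forms. C.~Fierobe (2023) \cite{Fi} extended it to pseudo-Euclidean billiards and gave a criterion for a caustic of a projective billiard to be a quadric. Caustics alone cannot settle Tabachnikov's problem, as we explain after Lemma~\ref{lem:caustic}.

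\subsection{Midpoints and sections}

The model for our argument is a two-body theorem of Alfonseca and Zawalski (2025):

\begin{proposition}[{\cite[Proposition~6.1]{AZ}}]\label{prop:AZ}
Suppose that every line meeting two different planar convex bodies cuts them in chords with the same midpoint. Then the bodies are concentric, homothetic ellipses.
\end{proposition}

\noindent We use its strategy rather than its statement. We do quote two characterizations of ellipsoids by sections, due to H.~Busemann (1955) and to G.~Bianchi and P.M.~Gruber (1987).

\begin{theorem}[{\cite[(16.12)]{Bu}}]\label{thm:Bu}
A convex body in $\R^n$, $n\geq 3$, all of whose $2$-dimensional sections through a fixed interior point are ellipses, is an ellipsoid.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1]{BG}}]\label{thm:BG}
Let $K\subset\R^n$, $n\geq 3$, be a convex body and let $\delta:\mathbb S^{n-1}\to\R$ be continuous. If every hyperplane $\{x\mid x\cdot u=\delta(u)\}$ meets $\Int K$ and cuts $K$ in an ellipsoid, then $K$ is an ellipsoid.
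\end{theorem}

\section{Reflection as a midpoint condition}\label{sec:mid}

Let $(K,N)$ be a projective billiard and let $x\in\partial K$. Following \cite[\S4.1]{AZ}, denote by $\phi_x$ the central projection from $x$ onto a hyperplane parallel to, and different from, the tangent hyperplane at $x$. It sends every non-tangent line through $x$ to a point.

\begin{lemma}\label{lem:mid}
The reflection at $x$ exchanges two non-tangent lines $\ell,\ell'$ through $x$ if and only if $\phi_x(N(x))$ is the midpoint of $\phi_x(\ell)$ and $\phi_x(\ell')$.
\end{lemma}

\begin{proof}
In suitable affine coordinates, $x$ is the origin, $N(x)$ is the last axis, and the reflection is $(y,z)\mapsto(y,-z)$. It takes the line spanned by $(y,-1)$ to the line spanned by $(-y,-1)$.
\end{proof}

\begin{lemma}\label{lem:caustic}
Suppose that a nested pair commutes on an open set $U$ containing all oriented lines tangent to $K_1$. Then a line $\ell\in U$ meets $\Int K_1$ if and only if $\sigma_2\ell$ does, and $K_1$ is a caustic for $(K_2,N_2)$. Moreover, $\phi_B(K_1)$ is symmetric about $\phi_B(N_2(B))$ for every $B\in\partial K_2$.
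\end{lemma}

\begin{proof}
For $\ell\in U$, the line $\sigma_2\ell$ is fixed by $\sigma_1$ if and only if $\sigma_2\sigma_1\ell=\sigma_2\ell$, that is, if and only if $\ell$ is fixed by $\sigma_1$. This is the first assertion. The tangent lines form the boundary of the fixed set of $\sigma_1$, so by continuity $\sigma_2$ maps tangent lines to tangent lines. The tangent lines through $B$ project onto the relative boundary of the convex body $\phi_B(K_1)$, and Lemma~\ref{lem:mid} gives the symmetry.
\end{proof}

\begin{remark}
In the plane, $\phi_B(K_1)$ is a segment, so \emph{any} two nested ovals admit a field $N_2$ making $K_1$ a caustic. In every dimension, the same is true for an arbitrary oval $K_2$ as soon as $K_1$ is an ellipsoid.
\end{remark}

\subsection{A general proof scheme}

The first step is to show that $K_1$ is an ellipsoid. For $n\geq 3$, it suffices to differentiate the symmetry of $\phi_B(K_1)$ once with respect to $B$ (Proposition~\ref{prop:high}). For $n=2$, we study the quadrilaterals formed by $\ell,\sigma_1\ell,\sigma_2\sigma_1\ell,\sigma_2\ell$. Differentiating the four midpoint conditions gives an identity in which the line fields no longer appear (Lemma~\ref{lem:product}). We expand it as the quadrilateral collapses, and obtain $|\gamma'|\leq c|\gamma|$ for a function $\gamma$ measuring the deviation of $\partial K_1$ from a conic. Since the mirror is closed, $\gamma$ has a zero, and so it vanishes identically (Proposition~\ref{prop:plane}).

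In the second step, we may take $K_1=\mathbb B^n$. Commutation then becomes a condition on the chords common to the nested bodies $K_2^\circ$ and $\mathbb B^n$: seen from any point of the sphere, the midsurface of $K_2^\circ$ is flat (Proposition~\ref{prop:criterion}). This two-body problem is solved in Proposition~\ref{prop:twobody}.

\subsection{Statements of the new results}

\begin{theorem}\label{thm:main}
For a nested pair of projective billiards in $\R^n$, $n\geq 2$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the pair commutes at every oriented line;
\item the pair commutes on a neighborhood of the set of oriented lines tangent to $K_1$;
\item the pair is polar.
\end{enumerate}
\end{theorem}

\noindent The implication (c)$\Rightarrow$(a) is essentially the double reflection theorem, and our argument reproves it at no extra cost. The new content is (b)$\Rightarrow$(c).

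\begin{theorem}\label{thm:metric}
For every commuting nested pair in $\R^n$, $n\geq 2$, there is a projective identification of $\R^n$ with an open round hemisphere under which the mirrors are confocal and $N_1,N_2$ are their normals. In particular, $\sigma_1$ and $\sigma_2$ preserve a common symplectic form.
\end{theorem}

\begin{theorem}\label{thm:pencil}
Suppose that each of two different projective billiards $(K',N')$, $(K'',N'')$ forms a commuting nested pair with $(K,N)$, in either order. Then $K,K',K''$ belong to one dual pencil, and $(K',N')$, $(K'',N'')$ themselves form a commuting nested pair.
\end{theorem}

\section{Passing from the projective to the metric variant}\label{sec:metric}

By Theorem~\ref{thm:main}, the following proposition implies Theorem~\ref{thm:metric}. Recall that spherical quadrics are \emph{confocal} if their dual pencil contains the dual form of the ambient inner product \cite{V}.

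\begin{proposition}
Every polar pair is a confocal pair of ordinary spherical billiards.
\end{proposition}

\begin{proof}
A hyperplane tangent to $K_1$ meets $\Int K_2$, so $q_2(\alpha)>0$ whenever $\alpha\neq0$ and $q_1(\alpha)=0$. By Finsler's lemma \cite{Fin}, this implies that $\bQ_0=\bQ_2+c\bQ_1$ is positive definite for some $c\in\R$. Here $c\neq 0$, since $q_2$ is indefinite. Equip $\R^{n+1}$ with the inner product $\bQ_0^{-1}$. Radial projection identifies the affine chart with an open hemisphere of the unit sphere and takes lines to geodesics. The normals to a hyperplane $\alpha$ pass through $\bQ_0\alpha$. If $\alpha$ is tangent to $K_i$, then the normal at the point of contact is spanned by $\bQ_i\alpha$ and $\bQ_0\alpha$, hence also by $\bQ_1\alpha$ and $\bQ_2\alpha$. By \S\ref{sec:polar}, it is the transversal line of the polar pair. The mirrors are confocal by construction, and ordinary billiard maps preserve the standard symplectic form on oriented geodesics.
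\end{proof}

\section{Proofs of the new theorems}\label{sec:proofs}

We begin with the second step of the scheme, which is the same in all dimensions.

\subsection{A two-body problem}\label{sec:two}

Let $L\subset\Int\mathbb B^n$ be an oval and let $A\in\mathbb S^{n-1}$. Choose orthonormal coordinates $x=(x',x_n)$ with $A=e_n$, and consider the projective map
$$\Pi_A(x)=(y,z)=\left(\frac{x'}{1-x_n},\frac{1}{1-x_n}\right).$$
It sends the tangent hyperplane at $A$ to infinity and makes the lines through $A$ vertical. The image of $L$ is an oval
$$\Pi_A(L)=\{(y,z)\mid y\in\Omega_A,\ f_-(y)\leq z\leq f_+(y)\}.$$
The graph of $m_A=\frac12(f_++f_-)$ is the \emph{midsurface of $L$ seen from $A$}.

\begin{proposition}\label{prop:twobody}
Suppose that for every $A\in\mathbb S^{n-1}$ the gradient $\nabla m_A$ is constant at the points of $\Int\Omega_A$ sufficiently close to $\partial\Omega_A$. Then $L$ is an ellipsoid.
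\end{proposition}

\begin{proof}
Let $E$ be a section of $L$ by a $2$-dimensional plane meeting $\Int L$, and let $p$ be a point of its boundary curve. The line tangent to $E$ at $p$ meets the sphere at some point $A$. Then $\Pi_A(E)$ lies in a vertical plane and has a vertical tangent at $\Pi_A(p)$. Near that point, the midpoints of its vertical chords lie on a straight line. After an affine change of coordinates, the curve is thus locally the graph of an even function $f$ with $f(0)=0$ and $f''(0)\neq0$. Such a graph agrees with a nondegenerate conic up to and including order five.

The last property is projectively invariant, so it holds at every point of the boundary of $E$. Every local graph representation $f$ of this curve therefore satisfies Monge's equation of conics, $(|f''|^{-2/3})'''=0$. Hence $E$ is an ellipse. This finishes the proof for $n=2$, and for $n\geq3$ we apply Theorem~\ref{thm:Bu}.
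\end{proof}

For the rest of this subsection, consider a nested pair with $K_1=\mathbb B^n$, and put $L=K_2^\circ\subset\Int\mathbb B^n$. Points $B,C\in\partial K_2$ correspond bijectively to points $b,c\in\partial L$ by $b\cdot B=c\cdot C=1$. Thus $b$ is the pole, with respect to the sphere, of the hyperplane tangent to $K_2$ at $B$, and $B$ is the pole of the hyperplane tangent to $L$ at $b$. Note that the line oriented from $A\in\mathbb S^{n-1}$ to $B$ exits the ball at $A$ if $A\cdot B>1$, and enters it at $A$ if $A\cdot B<1$.

\begin{lemma}\label{lem:homology}
The body $\phi_B(\mathbb B^n)$ is symmetric about $\phi_B(N_2(B))$ if and only if $N_2(B)$ is the line $Bb$. In that case, if $AD$ is a chord of the ball through $b$ and $A\cdot B\neq1$, then the reflection at $B$ exchanges the lines $BA$ and $BD$, and the numbers $A\cdot B-1$ and $D\cdot B-1$ have opposite signs.
\end{lemma}

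\begin{proof}
The harmonic homology with center $b$ and axis $\{x\mid x\cdot b=1\}$ preserves the sphere, fixes $B$, and exchanges $A$ and $D$. Its differential at $B$ fixes the tangent hyperplane of $K_2$ and reverses the line $Bb$. By Lemma~\ref{lem:mid}, the body $\phi_B(\mathbb B^n)$ is symmetric about $\phi_B(Bb)$, and a bounded set has at most one center. The signs are opposite because $b\cdot B=1$ and $b$ lies strictly between $A$ and $D$.
\end{proof}

With $A=e_n$, let $\phi_A$ project onto $\{x_n=0\}=\R^{n-1}$. The map $\Pi_A$ takes a hyperplane $\{x\cdot P=P_0\}$ not containing $A$ to the graph $z=(y\cdot P'-P_n)/(P_0-P_n)$. The line joining $A$ to the pole $P/P_0$ of this hyperplane meets $\{x_n=0\}$ at $P'/(P_0-P_n)$. Therefore,
\begin{equation}\label{eq:slope}
\text{the slope of $\Pi_A(H)$ is the $\phi_A$-image of the pole of $H$, for every hyperplane $H\not\ni A$.}
\end{equation}

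Given $y\in\Int\Omega_A$, let $c,b\in\partial L$ be the points mapped to $(y,f_+(y))$ and $(y,f_-(y))$, respectively. The points $A,c,b$ lie on a line in this order, whence $A\cdot C>1>A\cdot B$. Denote by $\ell(A,y)$ the line oriented from $A$ to $C$. It exits $K_1$ at $A$ and $K_2$ at $C$, and every oriented line meeting $\Int K_1$ arises in this way. By \eqref{eq:slope}, we have $\nabla f_+(y)=\phi_A(C)$ and $\nabla f_-(y)=\phi_A(B)$. Thus, by Lemma~\ref{lem:mid}, the reflection at $A$ exchanges the lines $AC$ and $AB$ if and only if
\begin{equation}\label{eq:flat}
\nabla m_A(y)=\phi_A(N_1(A)).
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $N_2(B)=Bb$ for all $B\in\partial K_2$. If the pair commutes at $\ell(A,y)$, then \eqref{eq:flat} holds. Conversely, if \eqref{eq:flat} holds for all $A$ and $y$, then the pair commutes everywhere.
\end{proposition}

\begin{proof}
Write $\ell=\ell(A,y)$, and let $AD$ be the chord of the ball containing $c$ and $b$. By Lemma~\ref{lem:homology}, $\sigma_2\ell$ runs from $C$ to $D$, and $D\cdot C<1$. So $\sigma_2\ell$ exits the ball at $D$, and $\sigma_1\sigma_2\ell$ enters it at $D$.

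On the other hand, $\sigma_1\ell$ enters the ball at $A$, so it exits $K_2$ at a point $B_*$ with $A\cdot B_*<1$. Let $AD_*$ be the chord of the ball through the corresponding point $b_*\in\partial L$. By the same lemma, $\sigma_2\sigma_1\ell$ runs from $B_*$ to $D_*$ and enters the ball at $D_*$.

If the pair commutes at $\ell$, then $D_*=D$, so $b_*\in\{b,c\}$. Since $A\cdot B_*<1<A\cdot C$, we get $B_*=B$, which is \eqref{eq:flat}.

Conversely, \eqref{eq:flat} at $A$ gives $B_*=B$ and $D_*=D$. Applied at $D$ to the same chord, it says that the reflection at $D$ exchanges $DC$ and $DB$. Hence both compositions take $\ell$ to the line $BD$, oriented so as to enter the ball at $D$. Finally, if a line misses $\Int K_1$, then so does its image under $\sigma_2$, by Lemma~\ref{lem:homology}, and both compositions act on it as $\sigma_2$.
\end{proof}

\subsection{The inner mirror for $n\geq3$}

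The following auxiliary statement adapts the first step of Berger's method \cite{Be}, which is to show that the support cones of a caustic are quadratic (see also \cite{G2,Fi}).

\begin{proposition}\label{prop:high}
Consider a nested pair in $\R^n$, $n\geq3$. If $\phi_B(K_1)$ is symmetric about $\phi_B(N_2(B))$ for every $B\in\partial K_2$, then $K_1$ is an ellipsoid.
\end{proposition}

\begin{proof}
Fix $B$. Choose affine coordinates in which $B=0$, the line $N_2(B)$ is the last axis, and $\partial K_2$ is locally the graph $x_n=-\frac12\|x'\|^2+O(\|x'\|^3)$. For $v\in\R^{n-1}$, let $B_\varepsilon\in\partial K_2$ be the nearby point with $x'=\varepsilon v$. Up to $O(\varepsilon^2)$, this point, an outer normal $\nu_\varepsilon$ and a direction vector $w_\varepsilon$ of $N_2(B_\varepsilon)$ with $\nu_\varepsilon\cdot w_\varepsilon=1$ are
$$B_\varepsilon=(\varepsilon v,0),\qquad\nu_\varepsilon=(\varepsilon v,1),\qquad w_\varepsilon=(\varepsilon Mv,1),$$
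where the matrix $M$ does not depend on $v$.

Let $H$ be the support function of $K_1$, which is smooth away from the origin. By hypothesis, the cone generated by $K_1-B_\varepsilon$ is invariant under $x\mapsto2(\nu_\varepsilon\cdot x)w_\varepsilon-x$. Hence its polar cone $\Gamma_\varepsilon=\{\theta\mid H(\theta)\leq\theta\cdot B_\varepsilon\}$ is invariant under
$$I_\varepsilon\theta=2(\theta\cdot w_\varepsilon)\nu_\varepsilon-\theta.$$
We have $\Gamma_0=\{(\xi,\theta_n)\mid g(\xi)\leq\theta_n\}$, where $g$ is the support function of $\phi_B(K_1)\subset\{x_n=-1\}$. The function $g$ is even and satisfies $H(\xi,g(\xi))=0$. Since $\nabla H$ takes values in $K_1\subset\{x_n<0\}$, it follows that $g$ is smooth for $\xi\neq0$ and
$$\nabla H(\xi,g(\xi))=e(\xi)\,(\nabla g(\xi),-1),\qquad e(\xi)>0.$$

Fix a unit vector $\xi$. By the Implicit Function Theorem, $\partial\Gamma_\varepsilon$ contains a point
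$$\theta_\varepsilon=(\xi,\ g(\xi)+\varepsilon r+O(\varepsilon^2)),\qquad r=-\frac{\xi\cdot v}{e(\xi)}.$$
Its image
$$I_\varepsilon\theta_\varepsilon=(-\xi,g(\xi))+\varepsilon\,\big(2g(\xi)v,\ r+2\xi\cdot Mv\big)+O(\varepsilon^2)$$
also lies on $\partial\Gamma_\varepsilon$. Differentiating $H(I_\varepsilon\theta_\varepsilon)=I_\varepsilon\theta_\varepsilon\cdot B_\varepsilon$ at $\varepsilon=0$ gives
$$e(-\xi)\big(2g(\xi)\nabla g(\xi)\cdot v+r+2\xi\cdot Mv\big)=\xi\cdot v.$$
As $v$ is arbitrary,
$$\nabla(g^2)(\xi)+2M^\top\xi=\left(\frac1{e(\xi)}+\frac1{e(-\xi)}\right)\xi.$$
So the form $d(g^2)+2\xi\cdot M\,d\xi$ vanishes on $\mathbb S^{n-2}$. Integrating it over the great circle through orthonormal vectors $\xi_1,\xi_2$ yields $\xi_1\cdot M\xi_2=\xi_2\cdot M\xi_1$, so $M$ is symmetric. Then $g^2+\xi\cdot M\xi$ is constant on the connected sphere $\mathbb S^{n-2}$. By homogeneity, $g^2$ is a quadratic form, and $\Gamma_0$ is a quadratic cone.

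Now place the origin in $\Int K_1$. For every $B\in\partial K_2$, the set $K_1^\circ\cap\{\theta\cdot B=1\}$ is a compact section of the quadratic cone $\{H(\theta)\leq\theta\cdot B\}$, hence an ellipsoid. These hyperplanes are the supporting hyperplanes of $K_2^\circ\subset\Int K_1^\circ$. By Theorem~\ref{thm:BG}, $K_1^\circ$ is an ellipsoid, and so is $K_1$.
\end{proof}

\subsection{The inner mirror for $n=2$}

We represent points of the plane by vectors in $\R^3$ and lines by covectors. Differentiating the closing condition along an open family of billiard polygons is a familiar device in the study of periodic orbits (see, e.g., \cite{Ry}). Here it gives the following identity.

\begin{lemma}\label{lem:product}
Let $P_i(x_i)$, $i\in\mathbb Z/4\mathbb Z$, be smooth regular arcs with smooth transversal line fields, and let $\alpha_i$ be a covector of the tangent line at $P_i$. Suppose that the $x_i$ are smooth functions on a surface and that, everywhere on it and for every $i$:
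\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha_i(P_{i\pm1})\neq0$ and $dx_i\wedge dx_{i+1}\neq0$;
\item the reflection at $P_i$ exchanges the lines $P_iP_{i-1}$ and $P_iP_{i+1}$.
\end{enumerate}
Then $\prod_i\alpha_i(P_{i+1})=\prod_i\alpha_{i+1}(P_i)$.
\end{lemma}

\begin{proof}
The identity is insensitive to scaling, so we may take $\alpha_i=\det(P_i,P_i',\,\cdot\,)$. Put $a_{ij}=\alpha_i(P_j)$, and let $\nu_i$ be a smooth covector of the transversal line at $P_i$. The midpoint condition of Lemma~\ref{lem:mid} reads
$$\frac{\nu_i(P_{i+1})}{\alpha_i(P_{i+1})}+\frac{\nu_i(P_{i-1})}{\alpha_i(P_{i-1})}=0.$$
Since $\alpha_i,\nu_i$ are independent and vanish on $P_i$, we have $\alpha_i\wedge\nu_i=c_i\det(P_i,\,\cdot\,,\,\cdot\,)$ with $c_i\neq0$. For $j=i\pm1$, the partial derivative of $\nu_i(P_j)/\alpha_i(P_j)$ with respect to $x_j$ is therefore $c_ia_{ji}/a_{ij}^2$. Differentiate the midpoint condition and take the exterior product with $dx_i$:
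$$\frac{a_{i+1,i}}{a_{i,i+1}^2}\,dx_i\wedge dx_{i+1}=\frac{a_{i-1,i}}{a_{i,i-1}^2}\,dx_{i-1}\wedge dx_i.$$
Divide by an area form and multiply the four equations. The exterior products cancel, leaving $(\prod_ia_{i+1,i})^3=(\prod_ia_{i,i+1})^3$.
\end{proof}

\begin{proposition}\label{prop:plane}
If a nested pair in $\R^2$ commutes on a neighborhood of the set of oriented lines tangent to $K_1$, then $K_1$ is an ellipse.
\end{proposition}

\begin{proof}
Let $B(s)$, $s\in\R$, run regularly and periodically around $\partial K_2$, and let $A(s),D(s)$ be the points of contact of the two tangents from $B(s)$ to $K_1$. Since the curvature of $\partial K_1$ is positive, $A$ and $D$ are smooth regular parametrizations of $\partial K_1$. Lift $B$ to $\R^3$ so that $B'$ lies in the span of $A$ and $D$; this amounts to solving a scalar linear differential equation. Both components of $B'$ are nonzero, because the tangent line at $B$ misses $K_1$. After rescaling $A$ and $D$, we get
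\begin{equation}\label{eq:frame}
A'=pB+\lambda A,\qquad B'=-A-D,\qquad D'=qB+\mu D,
\end{equation}
with $p,q$ nowhere zero. The lifts need not be periodic.

Define functions of $(s,t)$ and of $(s,\tau)$ by
$$A(t)=XA(s)+YB(s)+ZD(s),\qquad D(\tau)=\tilde XD(s)+\tilde YB(s)+\tilde ZA(s).$$
In what follows, a tilde always indicates that the roles of $A$ and $D$ are exchanged. Differentiating in $s$, we find
\begin{equation}\label{eq:XYZ}
X'=Y-\lambda X,\qquad Y'=-pX-qZ,\qquad Z'=Y-\mu Z,\qquad(X,Y,Z)|_{s=t}=(1,0,0).
\end{equation}
Hence
\begin{equation}\label{eq:lead}
Z/X=-\tfrac12p(t)(s-t)^2+O(|s-t|^3),\qquad\tilde Z/\tilde X=-\tfrac12q(\tau)(s-\tau)^2+O(|s-\tau|^3).
\end{equation}
The lines through $B(s)$ that meet $K_1$ form the interval of the pencil bounded by $BA$ and $BD$ that does not contain the tangent line $\{X=Z\}$. This is the interval $XZ\leq0$, so $p>0$, and likewise $q>0$.

By Lemma~\ref{lem:caustic}, the reflection at $B(s)$ exchanges $BA$ and $BD$. It also fixes the tangent line, which passes through $A+D$. So it acts on $\R^3/\R B$, projectively, by interchanging the vectors $A$ and $D$. Consequently, it exchanges the lines $B(s)A(t)$ and $B(s)D(\tau)$ if and only if
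\begin{equation}\label{eq:law}
Z/X=\tilde Z/\tilde X.
\end{equation}

Fix $t$. Let $\ell$ be a line that meets $\Int K_1$, exits $K_1$ at $P_1=A(t)$, and is close to the tangent line oriented from $A(t)$ to $B(t)$. Let $P_2=B(s_+)$ and $P_4=B(s_-)$ be the points where $\sigma_1\ell$ and $\ell$ exit $K_2$, and let $P_3=D(\tau)$ be the point where $\sigma_2\ell$ exits $K_1$. As $\ell$ tends to the tangent line, $s_+,s_-,\tau$ tend to $t$. By commutation, $\sigma_2\sigma_1\ell=\sigma_1\sigma_2\ell$ is the line $P_2P_3$. Thus the sides of $P_1P_2P_3P_4$ obey the law of reflection at all four vertices. In particular, \eqref{eq:law} holds at $s=s_+$ and at $s=s_-$. Put
$$h=\tfrac12(s_+-s_-)\neq0,\qquad h_\pm=s_\pm-t,\qquad\delta=\tau-t.$$
All error terms below refer to $h\to0$ and are locally uniform in $t$.

\begin{claim}\label{cl:first}
We have $h_++h_-=O(h^2)$, $\delta=O(h^2)$, and $p=q$.
\end{claim}

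\begin{proof}
The tangent line at $A(t)$ crosses $\partial K_2$ transversally at $B(t)$, so $s$ is a local coordinate on the pencil of lines through $A(t)$. In this coordinate, the reflection at $A(t)$ is a smooth involution with fixed point $t$ and derivative $-1$, and it exchanges $s_+$ and $s_-$. Hence $\frac12(s_++s_-)=t+O(h^2)$. The same argument at $D(\tau)$ gives $\frac12(s_++s_-)=\tau+O(h^2)$. This proves the first two assertions. Now \eqref{eq:lead} and \eqref{eq:law} yield $p(t)h^2=q(t)h^2+O(h^3)$.
\end{proof}

Pass to the parameter $\int\sqrt p\,ds$ and divide $A$ and $D$ by $\sqrt p$. This preserves the form of \eqref{eq:frame} and makes $p=q=1$, which we assume from now on. Write
$$\lambda=\gamma+\kappa,\qquad\mu=\gamma-\kappa.$$
Exchanging $A$ and $D$ keeps $\gamma$ and changes the sign of $\kappa$. Since $\det(B,B',B'')=\pm2\kappa\det(A,B,D)$ and $\partial K_2$ has positive curvature, $\kappa$ never vanishes.

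With $k=s-t$ and all coefficients evaluated at $t$, the system \eqref{eq:XYZ} gives
\begin{equation}\label{eq:taylor}
X=1-\lambda k+O(k^2),\qquad Y=-k+\tfrac12\lambda k^2+O(k^3),\qquad Z=-\tfrac12k^2+\tfrac13\gamma k^3+O(k^4).
\end{equation}
Thus $-2Z/X=k^2+(\kappa+\frac13\gamma)k^3+O(k^4)$, and \eqref{eq:law} at $s_+$ becomes
$$h_+^2+(\kappa+\tfrac13\gamma)h^3=(h_+-\delta)^2+(-\kappa+\tfrac13\gamma)h^3+O(h^4).$$
Therefore,
\begin{equation}\label{eq:delta}
\delta=-\kappa h^2+O(h^3).
\end{equation}
We also record that $W=Y^2+2XZ$ satisfies
\begin{equation}\label{eq:W}
W'=-4\gamma XZ=2\gamma(Y^2-W),\qquad W|_{s=t}=0.
\end{equation}

Let $\xi,\eta,\zeta$ be the values on $A(s),B(s),D(s)$ of a covector of the tangent line at $A(t)$. With a suitable normalization,
\begin{equation}\label{eq:dual}
\xi'=\eta+\lambda\xi,\qquad\eta'=-\xi-\zeta,\qquad\zeta'=\eta+\mu\zeta,\qquad(\xi,\eta,\zeta)|_{s=t}=(0,0,1).
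\end{equation}
Since $\eta=-k+O(k^2)$, the function
$$R(s,t)=\log\frac{\eta^2}{-2XZ}$$
is smooth near the diagonal $s=t$ and vanishes on it.

\begin{claim}\label{cl:R}
We have $R(s_+,t)-R(s_-,t)=\tilde R(s_+,\tau)-\tilde R(s_-,\tau)$.
\end{claim}

\begin{proof}
Let $\ell$ range over a small open set of lines, with $t$ now allowed to vary. Each side of the quadrilateral is the image of $\ell$ under a local diffeomorphism, and crosses the two mirrors transversally at its two distinct vertices. So the parameters of two consecutive vertices are local coordinates, and Lemma~\ref{lem:product} applies. It says that
$$\frac{\alpha_1(P_j)\,\alpha_j(P_3)}{\alpha_3(P_j)\,\alpha_j(P_1)}$$
takes the same value for $j=2$ and $j=4$. The tangent covector at $B(s)$ has the values $X-Z$ on $A(t)$ and $\tilde Z-\tilde X$ on $D(\tau)$. By \eqref{eq:law}, the ratio above is therefore $-\eta\tilde X/(\tilde\eta X)$, evaluated at $s_+$ or $s_-$. Again by \eqref{eq:law}, the logarithm of its square is $R-\tilde R$.
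\end{proof}

Expand $R=r_1k+r_2k^2+r_3k^3+O(k^4)$. By \eqref{eq:XYZ} and \eqref{eq:dual}, the coefficients $r_j(t)$ are polynomials in the values at $t$ of $\gamma$, $\kappa$ and their derivatives. We write $\equiv$ for congruence of such polynomials modulo the single variable $\gamma(t)$.

\begin{claim}\label{cl:coef}
We have $r_1=\frac83\gamma$, $\ r_2\equiv\frac76\gamma'$, and $r_3\equiv\frac{11}{30}\gamma''-\frac1{15}\kappa\gamma'$.
\end{claim}

\begin{proof}
The differences $u_1=\xi-Z$, $u_2=\eta-Y$, $u_3=\zeta-X$ vanish at $s=t$ and satisfy
$$u_1'=u_2+\lambda u_1+2\gamma Z,\qquad u_2'=-u_1-u_3,\qquad u_3'=u_2+\mu u_3+2\gamma X.$$
In these terms,
$$R=2\log\left(1+\frac{u_2}Y\right)-\log\left(1-\frac W{Y^2}\right).$$
To leading order, $u_3=2\gamma k+O(k^2)$, $u_2=-\gamma k^2+O(k^3)$ and $W=\frac23\gamma k^3+O(k^4)$. Hence $r_1=2\gamma+\frac23\gamma$.

For the congruences, we may set $\gamma(t)=0$. Then $\lambda(t)=\kappa$, $\mu(t)=-\kappa$, and $\gamma(s)=ak+bk^2+O(k^3)$, where $a=\gamma'(t)$ and $b=\frac12\gamma''(t)$. Using \eqref{eq:taylor} and \eqref{eq:W}, we obtain $u_1=O(k^4)$ and
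\begin{align*}
u_3&=ak^2+\tfrac13(2b-3a\kappa)k^3+O(k^4),\\
u_2&=-\tfrac13ak^3-\tfrac1{12}(2b-3a\kappa)k^4+O(k^5),\\
W&=\tfrac12ak^4+\tfrac25(b-a\kappa)k^5+O(k^6).
\end{align*}
Since $Y=-k(1-\frac12\kappa k+O(k^2))$, it follows that
$$\frac{u_2}Y=\tfrac13ak^2+\tfrac1{12}(2b-a\kappa)k^3+O(k^4),\qquad\frac W{Y^2}=\tfrac12ak^2+\tfrac1{10}(4b+a\kappa)k^3+O(k^4).$$
Thus $R=\frac76ak^2+\frac1{15}(11b-a\kappa)k^3+O(k^4)$, as claimed.
\end{proof}

Divide the identity of Claim~\ref{cl:R} by $2h$. By Claim~\ref{cl:first}, and because $\tilde r_1=r_1$, the result is
$$r_1(t)+r_2(h_++h_-)+r_3h^2=r_1(t+\delta)+\tilde r_2(h_++h_--2\delta)+\tilde r_3h^2+O(h^3),$$
where $r_2,r_3,\tilde r_2,\tilde r_3$ are evaluated at $t$. Substituting \eqref{eq:delta} and dividing by $h^2$, we arrive at
$$(r_3-\tilde r_3)+\kappa(r_1'-2\tilde r_2)=(\tilde r_2-r_2)\,\frac{h_++h_-}{h^2}+O(h).$$
By Claim~\ref{cl:coef}, we have $\tilde r_2-r_2\equiv0$, while the left-hand side is congruent to
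$$-\tfrac2{15}\kappa\gamma'+\kappa\left(\tfrac83-\tfrac73\right)\gamma'=\tfrac15\kappa\gamma'.$$
The quotient $(h_++h_-)/h^2$ is bounded, locally uniformly in $t$, and $\kappa$ has no zeros. Letting $h\to0$, we conclude that on every compact interval there is a constant $c$ with
\begin{equation}\label{eq:gronwall}
|\gamma'|\leq c|\gamma|.
\end{equation}

It remains to find a zero of $\gamma$. We use a monotonicity argument in the spirit of the Tait--Kneser theorem (cf. \cite{GTT}). Fix $t$ and put $G(s)=\exp(2\int_t^s\gamma)$. By \eqref{eq:W}, we have $(GW)'=2\gamma GY^2$. Let $t_*>t$ be the parameter value reached after one full turn. Then $A(t_*)$ is proportional to $A(t)$, so $Y=Z=0$, and hence $W=0$, at $s=t_*$. Therefore,
$$\int_t^{t_*}\gamma\,G\,Y^2\,ds=0.$$
As $Y$ is not identically zero on this interval, $\gamma$ vanishes somewhere. By \eqref{eq:gronwall} and Gr\"onwall's inequality, it vanishes everywhere. Then \eqref{eq:W} gives $W(s,t)=0$ for all $s,t$. In particular, every point $A(t)$ lies on the conic $Y^2+2XZ=0$ in the coordinates of the fixed basis $A(0),B(0),D(0)$. Hence $K_1$ is an ellipse.
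\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial.

For the other two, we first make an observation. Suppose that $K_1=\mathbb B^n$ and that $K_2$, and so also $L=K_2^\circ$, is an ellipsoid. For $A\in\mathbb S^{n-1}$, let $H_A$ be the polar hyperplane of $A$ with respect to $\partial L$. It contains the harmonic conjugate of $A$ on every chord of $L$ collinear with $A$, so the midsurface of $L$ seen from $A$ lies in $\Pi_A(H_A)$. Polarity with respect to the sphere takes $\partial L$ to $\partial K_2$, takes $A$ to the tangent hyperplane at $A$, and preserves the relation of pole and polar. It therefore takes $H_A$ to the pole $A^*$ of that tangent hyperplane with respect to $\partial K_2$. By \eqref{eq:slope},
\begin{equation}\label{eq:polarfield}
\nabla m_A(y)=\phi_A(A^*)\qquad\text{for all }y\in\Int\Omega_A.
\end{equation}

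Assume (c). After an affine transformation, $K_1=\mathbb B^n$. By the definition of a polar pair, $N_2(B)=Bb$ and $N_1(A)=AA^*$. So \eqref{eq:polarfield} is the condition \eqref{eq:flat}, and Proposition~\ref{prop:criterion} gives (a).

Assume (b). Then $K_1$ is an ellipsoid, by Lemma~\ref{lem:caustic} and Proposition~\ref{prop:high} if $n\geq3$, and by Proposition~\ref{prop:plane} if $n=2$. We may again take $K_1=\mathbb B^n$. By Lemmas~\ref{lem:caustic} and~\ref{lem:homology}, we have $N_2(B)=Bb$ for all $B$. Fix $A\in\mathbb S^{n-1}$. As $y$ approaches $\partial\Omega_A$, the product $A\cdot C$ tends to $1$, so $\ell(A,y)$ approaches the set of tangent lines. By Proposition~\ref{prop:criterion}, the identity \eqref{eq:flat} holds for all $y\in\Int\Omega_A$ close enough to $\partial\Omega_A$. Proposition~\ref{prop:twobody} now shows that $L$ is an ellipsoid, and hence so is $K_2$. Comparing \eqref{eq:flat} with \eqref{eq:polarfield} gives $N_1(A)=AA^*$. Thus the pair is polar.
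\end{proof}

\subsection{Proof of Theorem~\ref{thm:pencil}}

\begin{proof}
By Theorem~\ref{thm:main}, the three bodies are ellipsoids. Denote their dual forms by $q,q',q''$ and the corresponding matrices by $\bQ,\bQ',\bQ''$. Let $\alpha$ be tangent to $K$, so that $q(\alpha)=0$ and $q'(\alpha)\neq0$. The transversal line at the point of contact is spanned by $\bQ\alpha,\bQ'\alpha$, and also by $\bQ\alpha,\bQ''\alpha$. Hence
$$\bQ''\alpha=f(\alpha)\bQ'\alpha+g(\alpha)\bQ\alpha$$
for some scalars $f(\alpha),g(\alpha)$. Pairing with $\alpha$ gives $f=q''/q'$. Pairing with a vector tangent to the cone $\{q=0\}$ gives $dq''=f\,dq'$ along this cone, and so $df=0$. The set of tangent hyperplanes of $K$ is connected, so $f$ is constant. The form $q''-fq'$ vanishes on the null cone of the indefinite form $q$, and is therefore a multiple of it:
$$q''=fq'+cq.$$

If $c=0$, then $K''=K'$ and, both pairs being polar, $N''=N'$. This is excluded, so $c\neq0$. A common tangent hyperplane of $K'$ and $K''$ would then be tangent to $K$, which is impossible. The support functions of $K'$ and $K''$ thus never agree on $\mathbb S^{n-1}$, and the two bodies are nested. Finally, any two of $\bQ,\bQ',\bQ''$ span the same pencil. By \S\ref{sec:polar}, the billiards $(K',N')$ and $(K'',N'')$ form a polar pair, and they commute by Theorem~\ref{thm:main}.
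\end{proof}

\section{Concluding notes}\label{sec:notes}

The notes below follow the order of the sections to which they refer.

\subsection{Midpoints and sections}

The link with Proposition~\ref{prop:AZ} becomes literal in one special case. Let $n=2$, and let all the lines of $N_1$ and $N_2$ pass through one point of $\Int K_1$. Polarity about this point turns the two reflection laws into those of the outer billiards about $K_1^\circ$ and $K_2^\circ$, which is the setting of \cite{T1}. The four points of tangency on a closed quadrilateral are the midpoints of its sides, so they form a parallelogram. The proof of Proposition~\ref{prop:criterion} shows that these four points are collinear. Their line therefore cuts $K_1^\circ$ and $K_2^\circ$ in chords with a common midpoint, as in Proposition~\ref{prop:AZ}.

\subsection{Statements of the new results}

Theorem~\ref{thm:main} leaves both line fields free, but it asks for more regularity than Theorems~\ref{thm:G1} and~\ref{thm:G2}. The proof differentiates only finitely many times, and we have not tried to optimize the count. It does not cover mirrors with corners or with points of zero curvature.

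\subsection{The inner mirror for $n=2$}

The inequality \eqref{eq:gronwall} is local, whereas the zero of $\gamma$ was obtained from the closedness of the mirrors. This leaves the following question open:

\begin{question}
Suppose that two planar projective billiards, given only by germs of positively curved arcs near three points $A,D$ and $B$ as in the proof of Proposition~\ref{prop:plane}, commute near the tangent line $AB$. Must the germs at $A$ and $D$ lie on one conic?
\end{question}

\end{document}
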